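\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Tmax}{T_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of asymptotic stability\\
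for equivariant Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gustafson, Kang and Tsai proved that an equivariant Schr\"odinger map from
$\R^2$ to $\bS^2$, of degree at least four and nearly minimal energy, exists
for all time and converges in a dispersive sense to a single harmonic map. We
give a short proof. The dispersive estimate is obtained without choosing a
nearby harmonic map, from a virial identity in which the generator of dilations
is replaced by its arctangent. It holds in every degree at least two. The
theorem then follows from a scalar differential inequality, a convexity
argument in the two parameters, and one integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A \emph{Schr\"odinger map} is a solution
$\bu:\R^2\times[0,T)\to\bS^2\subset\R^3$ of
\begin{equation}\label{sm}
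  \bu_t=\bu\times\Delta\bu,\qquad \bu(x,0)=\bu_0(x).
\end{equation}
We write $J=\bu\times$ for the complex structure of the tangent plane at $\bu$.
The setting of this paper is that of \cite{GKT1,GKT2}, and is summarized in the
following list.

\begin{itemize}
\item {\bf Energy and equivariance.}
The energy is $\cE(\bu)=\frac12\int|\nabla\bu|^2dx$. Put $\bk=(0,0,1)$ and
$R=\bk\times$. For an integer $m\ne0$, and in polar coordinates, let
\[
 \Sigma_m=\{\bu=e^{m\theta R}\bv(r):\ |\bv|=1,\ \cE(\bu)<\infty,\
 \bv(0)=-\bk,\ \bv(\infty)=\bk\},
\]
with the $\dot H^1$ distance. A reflection of $\R^2$ changes the sign of $m$,
so \emph{we take $m>0$ throughout}. We mostly use the variable
\[
  y=\log r,\qquad {}'=\p_y=r\p_r .
\]
Finite energy means that $\bv'$ and $R\bv$ lie in $L^2(dy)$. By the Sobolev
embedding on the line, convergence in $\Sigma_m$ implies uniform convergence.
Cutting off $(v_1,v_2)$ for large $|y|$, mollifying and normalizing shows that
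$\Sigma_m\cap\dot H^2$ is dense in $\Sigma_m$.

\item {\bf The excess energy.}
Define tangent fields along $\bv$ by
\begin{equation}\label{w}
  \bw=\bv'-m(\bk-v_3\bv),\qquad \bW=\bw/r .
\end{equation}
Since $|\bk-v_3\bv|=|R\bv|$ and $\int v_3'\,dy=2$, expanding the square gives
\begin{equation}\label{excess}
  \delta_1^2:=\cE(\bu)-4\pi m=\pi\int_\R|\bw|^2dy
  =\pi\int_0^\infty|\bW|^2\,r\,dr .
\end{equation}

\item {\bf Harmonic maps.}
The maps with $\bw=0$ are $\bH^\mu=e^{m\theta R}\bh^\mu$, where
\begin{gather*}
 \bh^\mu(r)=e^{\alpha R}\bh(r/s),\qquad
 \mu=m\log s+i\alpha\in\C/2\pi i\Z,\\
 \bh=(h_1,0,h_3)=(\operatorname{sech}my,\,0,\,\tanh my).
\end{gather*}
Let $\p_1,\p_2$ be the derivatives in $\Re\mu,\Im\mu$. The vectors
$\p_1\bh^\mu=h^\mu_3\bh^\mu-\bk$ and $\p_2\bh^\mu=R\bh^\mu$ are orthogonal and
have length $h_1(r/s)$. Higher derivatives in $\mu$ are $O(h_1(r/s))$. Moreover
\begin{equation}\label{dist}
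 \|\bh^\mu-\bh^\nu\|_{L^\infty}\simeq\|\bH^\mu-\bH^\nu\|_{\dot H^1}
 \simeq\min(1,|\mu-\nu|).
\end{equation}
Indeed, by symmetry one can take $\nu=0$; the parametrization is an injective
immersion, and both distances have positive finite limits as
$\Re\mu\to\pm\infty$.

\item {\bf The local solution.}
For $\delta_1$ small, let $s_*(\bu),\alpha_*(\bu)$ be the parameters of the
harmonic map nearest to $\bu$ in $\dot H^1$. The stability theorem concerns the
solution provided by the following result.

\begin{theorem}[{\cite[Theorem 1.4]{GKT2}, \cite[Theorem 2.1]{Sh}}]\label{lwp}
Let $m\ge1$. There are $\delta,\sigma>0$ such that every $\bu_0\in\Sigma_m$
with $\delta_1<\delta$ generates a weak solution
$\bu\in C([0,\sigma s_*(\bu_0)^2];\Sigma_m)$ of \eqref{sm}. It has constant
energy and depends continuously on $\bu_0\in\Sigma_m$. If $\bu_0\in\dot H^2$,
it is continuous in $\Sigma_m\cap\dot H^2$, and is the only such solution.
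\end{theorem}

Iteration gives a solution on a maximal interval $[0,\Tmax)$. We call it
\emph{regular} if $\bu_0\in\dot H^2$. Theorem~\ref{lwp} carries no information
on stability: it includes $m=1$, where blowup occurs \cite{MRR,Pe}.
\end{itemize}

As in \cite{GKT2}, we follow the solution by the nearby parameter
$\mu(\bu)=m\log s(\bu)+i\alpha(\bu)$ which satisfies the orthogonality
condition
\begin{equation}\label{orth}
  \int_0^\infty(\bv-\bh^\mu)\cdot\p_j\bh^\mu\,r\,dr=0,\qquad j=1,2 .
\end{equation}
It is constructed in Lemma~\ref{split}. A pair $(a,p)$ is \emph{admissible} if
$\frac1a+\frac1p=\frac12$ and $2\le p<\infty$. Our purpose is to give a short
proof of the main theorem of Gustafson, Kang and Tsai \cite{GKT2}.

\begin{theorem}[Asymptotic stability]\label{main}
Let $m\ge4$. There are constants $\delta,C,C_p>0$ with the following property.
Let $\bu_0\in\Sigma_m$ have $\delta_1^2=\cE(\bu_0)-4\pi m<\delta^2$, and let
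$\bu$ be the solution it generates. Then:
\begin{enumerate}
\item $\Tmax=\infty$.
\item The function $s(t)=s(\bu(t))$ is continuous, $\alpha(\bu(t))$ has a
continuous real lift $\alpha(t)$, and for every admissible $(a,p)$,
\begin{equation}\label{main1}
 \big\|\nabla\big[\bu-e^{(m\theta+\alpha(t))R}\bh(r/s(t))\big]\big\|
 _{(L^\infty_tL^2_x\cap L^a_tL^p_x)(\R^2\times[0,\infty))}\le C_p\delta_1 .
\end{equation}
\item For all $t\ge0$,
\begin{equation}\label{main2}
 \Big|\frac{s(t)}{s(\bu_0)}-1\Big|+|\alpha(t)-\alpha(\bu_0)|\le C\delta_1^2,
\end{equation}
and $(s(t),\alpha(t))$ has a limit $(s_+,\alpha_+)\in(0,\infty)\times\R$ as
$t\to\infty$.
\end{enumerate}
\end{theorem}

The main step is an estimate in which no parameters appear.

\begin{theorem}[Dispersion]\label{disp}
Let $m\ge2$ and let $\delta_1$ be sufficiently small. Then on $[0,\Tmax)$, for
every admissible $(a,p)$,
\[
  \|\bW\|_{L^a_tL^p_x}+\|\bW/r\|_{L^2_tL^2_x}\le C_p\delta_1 .
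\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite{GKT2} the symbols $s(\bu),\alpha(\bu)$ denote both the
$\dot H^1$-nearest parameters and those fixed by \eqref{orth}. The proof of
\eqref{main2} there uses the latter, and this reading is forced. With
$s_*(\bu_0),\alpha_*(\bu_0)$ in \eqref{main2}, the bound $C\delta_1$ holds and
cannot be improved; see Section~\ref{sec:param}.
\item Gustafson, Nakanishi and Tsai \cite{GNT} gave a second proof, based on a
normal form for the parameters and a double-endpoint Strichartz estimate. They
also treat $m=3$, dissipation, and uniform convergence, which we do not.
\item For $m=2$, Bejenaru, Pillai and Tataru \cite{BPT} proved dispersive
bounds on the whole interval of existence, in norms finer than those of
Theorem~\ref{disp}, and then global existence. They use the Fourier transforms
of the linearized operators together with a detailed analysis of the
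parameters.
\end{enumerate}
\end{remark}

Here is the plan of the proof. The generalized Hasimoto transform of Chang,
Shatah and Uhlenbeck \cite{CSU}, applied to $\bW$ as in \cite{GKT1}, gives a
Schr\"odinger equation with potential $(1+m^2-2mv_3)/r^2$. In \cite{GKT2,GNT}
this is compared with the potential of a fixed harmonic map. One then needs a
linear theory for the frozen operator, and also control of $s(t)$, so the
dispersive and parameter estimates have to be closed together.

We keep the true potential. By \eqref{w}, $v_3'\ge-|\bw|$, so this potential is
repulsive up to a small error, wherever the harmonic map may be. In
Section~\ref{sec:linear} we show that repulsivity at each time is enough. The
proof is a positive commutator argument in the tradition of Putnam, Kato and
Lavine (see \cite{La}). Its closest precedent is the work of Soffer \cite{So},
who uses the hyperbolic tangent of the generator of dilations, for
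dilation-analytic potentials. We use the arctangent. Its derivative decays only
quadratically, so the commutator controls the full norm $\|\bW/r\|_{L^2}$, and
rough potentials are allowed. The passage from this weighted bound to
Strichartz estimates is the argument of \cite{RS,BPST}, also used in
\cite{GKT2}.

The geometric part is in Section~\ref{sec:dyn}. From \cite{GNT} we take the
idea of matching $\bv$ with a harmonic map at the equator and integrating
outwards. We apply it to the scalar $|\bv-\bh|$, and obtain one pointwise bound
which contains all the coercivity estimates required. No evolution equation for
$\bv-\bh^\mu$, resolvent estimate or normal form is needed.
Section~\ref{sec:proof} assembles the proof. Besides Theorem~\ref{lwp}, which
defines the solution, we quote only the free Strichartz estimate and the
Christ--Kiselev lemma.

\begin{remark}[Notation]
For radial functions $\|\cdot\|_p$ is the norm of $L^p_x=L^p(r\,dr)$, while
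$L^p_y$ and $H^1_y$ refer to $(\R,dy)$. Thus $\|f/r\|_2=\|f\|_{L^2_y}$.
Convolutions are taken in $y$. Unless stated otherwise, the constants in
$\lesssim$ and $\simeq$ depend only on $m$ and $p$.
\end{remark}

\section{Dynamics near the harmonic family}\label{sec:dyn}

\subsection{Splitting the map}

\begin{lemma}\label{split}
Let $m\ge4$. There is $\eta>0$ such that, for $\bu\in\Sigma_m$ with $\delta_1$
small, exactly one $\mu=\mu(\bu)$ satisfies \eqref{orth} and
$\|\bv-\bh^\mu\|_\infty\le\eta$. It is continuous in $\bu$, and
\begin{equation}\label{point}
  d:=|\bv-\bh^\mu|\lesssim e^{-(m-2)|\cdot|}*|\bw| .
\end{equation}
Consequently, for $2\le p<\infty$,
\begin{equation}\label{coerc}
  \|\nabla(\bu-\bH^\mu)\|_{L^p}\lesssim\|\bW\|_p,\qquad
  \|d/r^2\|_2\lesssim\|\bW/r\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} The function $v_3$ has a zero. After a scaling and a rotation we
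may assume that $\bv=\bh$ at $y=0$. Put $d_0=|\bv-\bh|$, so that
$\frac12d_0^2=1-\bv\cdot\bh$. From \eqref{w} and $\bh'=m(\bk-h_3\bh)$ we get
\[
  \tfrac12(d_0^2)'+\tfrac m2(v_3+h_3)\,d_0^2=\bw\cdot(\bv-\bh).
\]
On any interval $[0,Y]$ where $d_0\le2/m$, it follows that
\[
  d_0'+(m\tanh my-1)\,d_0\le|\bw|\quad\text{a.e.}
\]
The integrating factor $e^{-y}\cosh my$ gives
$d_0(y)\le2\int_0^ye^{-(m-1)(y-\tau)}|\bw(\tau)|\,d\tau$ there. The right side
is $O(\delta_1)$, so by continuity the bound holds for all $y\ge0$. The
half-line $y\le0$ is symmetric. Hence
\begin{equation}\label{d0}
  d_0\le2e^{-(m-1)|\cdot|}*|\bw|\lesssim\delta_1 .
\end{equation}

{\bf Step 2.} Since $\bh^\mu\cdot\p_j\bh^\mu=0$, condition \eqref{orth} says
that $\mu$ is a critical point of
\[
  \Lambda(\mu)=\int_0^\infty\bv\cdot(\bk-\bh^\mu)\,r\,dr .
\]
This function is smooth, because $h_1\in L^1(r\,dr)$. Using
$-\bh^\mu\cdot\p_i\p_j\bh^\mu=\p_i\bh^\mu\cdot\p_j\bh^\mu$, we find
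\begin{equation}\label{hess}
  \nabla^2\Lambda(\mu)=s^2\big(\|h_1\|_2^2\,\mathrm{Id}
  +O(\|\bv-\bh^\mu\|_\infty)\big).
\end{equation}
So $\Lambda$ is uniformly convex on a disc about $0$ whose radius depends only
on $m$. Since $r^2h_1\le2e^{-(m-2)|y|}$, \eqref{d0} gives
\[
  |\nabla\Lambda(0)|\lesssim\int d_0\,h_1r^2\,dy
  \lesssim\int e^{-(m-2)|\tau|}|\bw(\tau)|\,d\tau\lesssim\delta_1 .
\]
For small $\delta_1$ the disc therefore contains exactly one critical point
$\mu$, and $|\mu|\lesssim|\nabla\Lambda(0)|$. Thus
\[
  |\bh^\mu-\bh|\lesssim|\mu|\,h_1
  \lesssim\int e^{-m|y|-(m-2)|\tau|}|\bw(\tau)|\,d\tau
  \le e^{-(m-2)|\cdot|}*|\bw| .
\]
With \eqref{d0} this proves \eqref{point}, and in particular
$\|d\|_\infty\lesssim\delta_1$. If $\eta$ is small, \eqref{dist} places every
$\nu$ with $\|\bv-\bh^\nu\|_\infty\le\eta$ in the disc, which gives uniqueness.
Continuity with respect to $\bv\in L^\infty$ follows from \eqref{hess} and the
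implicit function theorem.

{\bf Step 3.} Let $0\le\beta\le1$. Since $m\ge4$, we have $\beta<m-2$, so
\eqref{point} and Young's inequality give
$\|r^{-\beta}d\|_{L^p_y}\lesssim\|r^{-\beta}\bw\|_{L^p_y}$. For $\beta=1$,
$p=2$ this is the second bound in \eqref{coerc}. For $\beta=1-2/p$ it reads
$\|d/r\|_p\lesssim\|\bW\|_p$. The first bound follows, because
$(\bv-\bh^\mu)'=\bw-m(v_3\bv-h_3^\mu\bh^\mu)$ implies
$|\nabla(\bu-\bH^\mu)|\lesssim|\bW|+d/r$.
\end{proof}

\subsection{Motion of the parameters}

In the rest of this section $\bu$ is a regular solution on a compact interval
$I$, and $m\ge2$. Let
\[
 X=L^2(r\,dr)\cap H^1_y=\{f(r):\ e^{i\theta}f\in H^1(\R^2)\}.
\]
Then $\bv_t\in C(I;L^2_x)$ and $\bW\in C(I;X)$. This and the other routine
points of regularity are checked in Section~\ref{sec:reg}.

Now let $J=\bv\times$, and let $D_y,D_t$ denote $\p_y,\p_t$ followed by
projection onto $\bv^\perp$. Equation \eqref{sm} reads
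$r^2\bv_t=J\big(D_y\bv'+m^2v_3(\bk-v_3\bv)\big)$. Since
$D_y(\bk-v_3\bv)=-v_3\bv'$, it factors as
\begin{equation}\label{fact}
  r^2\bv_t=J(D_y-mv_3)\bw .
\end{equation}

\begin{lemma}\label{ode}
If $m\ge4$ and $\delta_1$ is small, then $\mu(t)=\mu(\bu(t))$ is $C^1$ and
$|\dot\mu|\lesssim\|\bW/r\|_2^2$.
\end{lemma}

\begin{proof}
The function $\nabla_\mu\Lambda$ is $C^1$ in $(t,\mu)$. By \eqref{hess} and the
implicit function theorem, $\mu(t)$ is $C^1$ and
\[
  s^2|\dot\mu|\lesssim\max_{j}\Big|\int\bv_t\cdot\p_j\bh^\mu\,r\,dr\Big| .
\]
Put $\bPhi=\p_j\bh^\mu$ and $\bb=J\bw$. As $\bb\cdot\bv'=mb_3$, we have
$D_y\bb=\bb'+mb_3\bv$. So \eqref{fact}, and the equation of $\bh^\mu$
differentiated in $\mu$, become
\[
  r^2\bv_t=\bb'+m(b_3\bv-v_3\bb),\qquad
  \bPhi'=-m(h_3^\mu\bPhi+\Phi_3\bh^\mu).
\]
We integrate by parts. There are no boundary terms, since $|\bb|=O(r)$ and
$|\bPhi|=h_1(r/s)$:
\[
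  \int\bv_t\cdot\bPhi\,r\,dr=m\int\big[(h_3^\mu-v_3)\,\bb\cdot\bPhi
  +\Phi_3\,\bb\cdot\bh^\mu+b_3\,\bv\cdot\bPhi\big]\,dy .
\]
Because $\bb\perp\bv$ and $\bPhi\perp\bh^\mu$, each of the three terms is
bounded by $|\bw|\,|\bPhi|\,d$. Finally $|\bPhi|\le2s^2/r^2$, so by
\eqref{coerc}
\[
  |\dot\mu|\lesssim\int\frac{|\bW|}{r}\,\frac{d}{r^2}\;r\,dr
  \lesssim\|\bW/r\|_2^2 . \qedhere
\]
\end{proof}

\subsection{The Schr\"odinger equation for $\bW$}\label{sec:q}

We recall the computation of \cite{CSU,GKT1}; compare \cite[Section 2]{GNT}.
Take a unit tangent field $\be$ with $D_y\be=0$, that is,
$\be'=-(\bv'\cdot\be)\bv$, and set
\[
  q=\bW\cdot\be+i\,\bW\cdot J\be,\qquad S=\be_t\cdot J\be .
\]
Thus $|q|=|\bW|$. In the frame $(\be,J\be)$ the operators $J,D_y,D_t$ become
$i,\p_y,\p_t+iS$. By \eqref{fact}, $\bv_t$ has coordinate
$ir^{-1}(\p_y+1-mv_3)q$. By \eqref{w}, $D_t\bw=(D_y+mv_3)\bv_t$ and
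$v_3'=m(1-v_3^2)+w_3$. Therefore
\begin{align*}
  (\p_t+iS)q&=ir^{-2}(\p_y-1+mv_3)(\p_y+1-mv_3)q\\
  &=ir^{-2}\big(q''-(1+m^2-2mv_3+mw_3)q\big).
\end{align*}
Differentiating the definition of $S$, and then using \eqref{fact} and
$w_3'=\bk\cdot D_y\bw-v_3\,\bv'\cdot\bw$, we obtain
\[
  S'=\bv'\cdot J\bv_t=-r^{-2}\,\bv'\cdot(D_y-mv_3)\bw=-r^{-2}Q',
  \qquad Q=\tfrac12|\bw|^2+mw_3 .
\]
Rotate $\be$ by a time-dependent angle so that $S=0$ at $r=\infty$. Then
$S=-r^{-2}Q+2\int_y^\infty e^{-2\tau}Q(\tau)\,d\tau$. The two local terms
containing $w_3$ cancel, and we are left with
\begin{equation}\label{q}
  iq_t+r^{-2}(q''-Vq)=F_1+F_2,
\end{equation}
where $V=1+m^2-2mv_3$ and, as functions of $r$,
\[
  F_1=\Big(\int_1^\infty|q(\tau r)|^2\frac{d\tau}{\tau}-\frac{|q|^2}2\Big)q,
  \qquad
  F_2=\frac{2m}{r}\,q\int_1^\infty W_3(\tau r)\frac{d\tau}{\tau^2}.
\]
Here $q\in C(I;X)\cap C^1(I;X^*)$, the duality being that of $L^2(r\,dr)$.

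\subsection{Bounds on the potential and the nonlinearity}

All we need to know about $V$ is that $V'\in L^2_y$ and
\begin{equation}\label{V}
  1\le V\le(m+1)^2,\qquad V'=-2m^2(1-v_3^2)-2mw_3\le2m|\bw| .
\end{equation}
Since $\|f(\tau\,\cdot)\|_p=\tau^{-2/p}\|f\|_p$, the inequalities of Minkowski
and H\"older give
\begin{equation}\label{nl}
  \|F_1\|_2\lesssim\|q\|_6^3,\qquad
  \|rF_2\|_2^2\lesssim\|q\|_4^4\le\|q\|_2\|q\|_6^3 .
\end{equation}

\section{Dispersive estimates for time-dependent repulsive potentials}
\label{sec:linear}

This section is linear: $V$, $F_1$ and $F_2$ are given functions.

\begin{theorem}\label{linear}
There is an absolute constant $\e_0>0$ such that the following holds. Let
$I=[0,T]$, and suppose that for each $t\in I$,
\begin{equation}\label{rep}
  1\le V\le M,\qquad V'\in L^2_y,\qquad\|\max(V',0)\|_{L^2_y}\le\e_0 .
\end{equation}
If $q\in C(I;X)\cap C^1(I;X^*)$ solves \eqref{q} and $(a,p)$ is admissible,
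then
\[
  \|q\|_{L^a_tL^p_x}+\|q/r\|_{L^2_tL^2_x}\le C_{M,p}
  \big(\|q\|_{L^\infty_tL^2_x}+\|F_1\|_{L^1_tL^2_x}+\|rF_2\|_{L^2_tL^2_x}\big).
\]
\end{theorem}

We use two standard results. The first is the free Strichartz estimate
$\|e^{it\Delta}\phi\|_{L^a_tL^p_x}\le C_p\|\phi\|_{L^2(\R^2)}$ for admissible
pairs (see \cite{KT}). The second is the Christ--Kiselev lemma \cite{CK}: if
$B_1,B_2$ are Banach spaces, $a>2$, and an operator
$G\mapsto\int_IK(t,\tau)G(\tau)\,d\tau$ is bounded from $L^2(I;B_1)$ to
$L^a(I;B_2)$, then restricting the integral to $\tau<t$ increases its norm at
most by a factor depending on $a$.

\begin{proof}
{\bf Step 1: the multiplier.} On the strip $|\Im z|\le\frac12$ we have
$\frac34+(\Re z)^2\le\Re(1+z^2)\le|1+z^2|\le\frac54+(\Re z)^2$, and so
\begin{equation}\label{strip}
  \Re\frac1{1+z^2}\simeq\frac1{|1+z^2|}\simeq\frac1{1+(\Re z)^2}.
\end{equation}
Hence the analytic function
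$\kappa(z)=z^{-1}\arctan z=\int_0^1(1+\tau^2z^2)^{-1}d\tau$ satisfies
\begin{equation}\label{kappa}
  |\kappa(z)|\simeq(1+|\Re z|)^{-1},\qquad|\kappa(z)^{-1}-1|\lesssim|z|
\end{equation}
there; the second bound follows from the first and $\kappa(0)=1$.

Let $\lambda\ge2$ and $f(\xi)=\lambda\arctan(\xi/\lambda)$. Using the unitary
Fourier transform in $y$, define
\[
  \widehat{Aq}(\xi)=f(\xi-i)\,\hat q(\xi).
\]
As $f$ is bounded and analytic for $|\Im\xi|\le1$, the operator $A$ is bounded
on $L^2_y$ and $H^1_y$. For $q\in C_c^\infty$, a shift of contour gives
$e^yAq=f(-i\p_y)(e^yq)$. Now $q\mapsto e^yq$ is unitary from $L^2(r\,dr)$ to
$L^2_y$, and $f$ is real on $\R$. So $A$ is also bounded and self-adjoint on
$L^2(r\,dr)$, and hence bounded on $X$. (As $\lambda\to\infty$ it becomes the
usual virial multiplier $-i(r\p_r+1)$.)

{\bf Step 2: positivity.} We claim that for a suitable $\lambda=\lambda(M)$,
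\begin{equation}\label{pos}
  B(q):=\Im\int(-q''+Vq)\,\overline{Aq}\,dy\gtrsim\|q\|_{L^2_y}^2,
  \qquad q\in H^1_y .
\end{equation}
In this step all constants are absolute. Put $z=(\xi-i)/\lambda$ and define $g$
by $\hat g=\kappa(z)\hat q$. Since $f(\xi-i)=(\xi-i)\kappa(z)$, we have, using
\eqref{kappa},
\begin{equation}\label{g}
  Aq=-i(g'+g),\qquad\|q-g\|_{L^2_y}\le C\lambda^{-1}\|g\|_{H^1_y}.
\end{equation}
By \eqref{strip} and \eqref{kappa},
\[
  -\Im f(\xi-i)=\int_0^1\Re\frac{d\tau}{1+(\xi-i\tau)^2/\lambda^2}
  \simeq\frac1{1+\xi^2/\lambda^2}\simeq|\kappa(z)|^2 .
\]
The contribution of $-q''$ to $B(q)$ is therefore
\[
  -\int\xi^2\,\Im f(\xi-i)\,|\hat q|^2d\xi\ge c\|g'\|_{L^2_y}^2
\]
for some $c\in(0,1]$. By \eqref{g}, the contribution of $Vq$ is
$\Re\int Vq\,\overline{(g'+g)}\,dy$. Replacing $q$ by $g$ in this integral
costs at most $CM\lambda^{-1}\|g\|^2_{H^1_y}$. What remains is the classical
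virial expression
\[
  \Re\int Vg\,\overline{(g'+g)}\,dy=\int\big(V-\tfrac12V'\big)|g|^2dy
  \ge\|g\|_{L^2_y}^2-\e_0\|g\|_{H^1_y}^2 ,
\]
where we used \eqref{rep} and $\|g\|_{L^4_y}\le\|g\|_{H^1_y}$. Altogether
\[
  B(q)\ge(c-\e_0-CM/\lambda)\,\|g\|_{H^1_y}^2 .
\]
Take $\e_0=c/4$ and $\lambda=\max(2,4CM/c)$. Since
$\|q\|_{L^2_y}\lesssim\|g\|_{H^1_y}$ by \eqref{g}, the claim follows.

{\bf Step 3: the weighted estimate.} From now on constants may depend on $M$.
By Step 1 and \eqref{q},
\[
  \frac12\frac{d}{dt}\int q\,\overline{Aq}\,r\,dr
  =B(q)+\Im\int(F_1+F_2)\,\overline{Aq}\,r\,dr .
\]
Integrate over $I$ and use \eqref{pos}, together with
$\|Aq\|_2\lesssim\|q\|_2$ and $\|(Aq)/r\|_2\lesssim\|q/r\|_2$:
\[
  \|q/r\|_{L^2_tL^2_x}^2\lesssim\|q\|_{L^\infty_tL^2_x}^2
  +\|F_1\|_{L^1_tL^2_x}\|q\|_{L^\infty_tL^2_x}
  +\|rF_2\|_{L^2_tL^2_x}\|q/r\|_{L^2_tL^2_x}.
\]
The left side is finite, so this is the asserted bound on $q/r$.

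{\bf Step 4: the Strichartz estimates.} On radial functions, the unitary group
$U(t)=e^{-i\theta}e^{it\Delta}e^{i\theta}$ solves \eqref{q} with $V=1$ and
$F_1=F_2=0$. By Step 3 and density,
$\|r^{-1}U(t)\phi\|_{L^2_tL^2_x}\lesssim\|\phi\|_2$. The dual estimate is
$\|\int_IU(-\tau)G(\tau)\,d\tau\|_2\lesssim\|rG\|_{L^2_tL^2_x}$. The free
Strichartz estimate and the Christ--Kiselev lemma then give
\[
  \Big\|\int_0^tU(t-\tau)G(\tau)\,d\tau\Big\|_{L^a_tL^p_x}
  \lesssim\|rG\|_{L^2_tL^2_x}.
\]
Now write
\[
  q(t)=U(t)q(0)-i\int_0^tU(t-\tau)(F_1+G)\,d\tau,\qquad
  G=F_2+r^{-2}(V-1)q .
\]
Step 3 bounds $\|rG\|_{L^2_tL^2_x}$. The terms containing $q(0)$ and $F_1$ are
bounded by the free Strichartz estimate and Minkowski's inequality.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{disp}]
Suppose first that $\bu$ is regular, and let $T<\Tmax$. By \eqref{excess} and
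conservation of energy, $\|q\|_2=\|\bw\|_{L^2_y}=\delta_1/\sqrt\pi$ at all
times. So for small $\delta_1$, \eqref{V} implies \eqref{rep}. Put
$Z(T)=\|q\|_{L^3([0,T];L^6_x)}$. Theorem~\ref{linear} and \eqref{nl} give, on
$[0,T]$,
\begin{equation}\label{boot}
  \|q\|_{L^a_tL^p_x}+\|q/r\|_{L^2_tL^2_x}
  \lesssim\delta_1+Z^3+(\delta_1Z^3)^{1/2}\lesssim\delta_1+Z^3 .
\end{equation}
The pair $(3,6)$ is admissible, so $Z\lesssim\delta_1+Z^3$. Since
$q\in C([0,\Tmax);X)$, the function $Z$ is continuous, and $Z(0)=0$. Hence
$Z\lesssim\delta_1$ for all $T<\Tmax$, and \eqref{boot} is the desired bound.

For general data, choose $\bu_0^n\in\Sigma_m\cap\dot H^2$ converging to $\bu_0$
in $\Sigma_m$, and fix $T<\Tmax$. Finitely many applications of
Theorem~\ref{lwp} show that the regular solutions $\bu^n$ exist on $[0,T]$ for
large $n$, and converge to $\bu$ in $C([0,T];\Sigma_m)$. Then $\bW^n\to\bW$ in
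$C([0,T];L^2_x)$, and the bound passes to the limit by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{split}, $\mu(t)=\mu(\bu(t))$ is defined and continuous on
$[0,\Tmax)$. Lift it to $\C$. For a regular solution, Lemma~\ref{ode} and
Theorem~\ref{disp} bound its total variation:
\begin{equation}\label{var}
  \operatorname{Var}_{[0,T]}\mu\lesssim\delta_1^2
  \qquad\text{for all }T<\Tmax .
\end{equation}
For a general solution the approximations above satisfy
$\mu(\bu^n(t))\to\mu(\bu(t))$ for each $t$. Variation is lower semicontinuous
under pointwise convergence, so \eqref{var} still holds. This gives
\eqref{main2} on $[0,\Tmax)$.

By \eqref{coerc}, $\bH^{\mu(\bu)}$ is within $O(\delta_1)$ of $\bu$ in
$\dot H^1$, and then so is the nearest harmonic map. Thus by \eqref{dist}, with
angles taken modulo $2\pi$,
\begin{equation}\label{compare}
  |s_*(\bu)/s(\bu)-1|+|\alpha_*(\bu)-\alpha(\bu)|\lesssim\delta_1 .
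\end{equation}
Hence $s_*(\bu(t))\simeq s(\bu_0)$ on $[0,\Tmax)$. The existence time in
Theorem~\ref{lwp} is therefore bounded below along the solution, and
$\Tmax=\infty$. Now \eqref{var} shows that $\mu(t)$ converges in $\C$ as
$t\to\infty$. Finally, \eqref{main1} follows from the first bound in
\eqref{coerc} and Theorem~\ref{disp}.
\end{proof}

\section{Appendix: two verifications}

\subsection{Regularity of the frame}\label{sec:reg}

We justify the calculations of Section~\ref{sec:dyn} for a solution
$\bu\in C(I;\Sigma_m\cap\dot H^2)$. The transform was justified in this class
by Shimizu \cite{Sh}. For $m\ge2$ one can argue as follows.

The polar components of $\nabla^2\bu$ are, up to the rotation $e^{m\theta R}$,
\[
  \bv_{rr},\qquad mR(\bv_r/r-\bv/r^2),\qquad\bv_r/r+m^2R^2\bv/r^2 .
\]
Since $R^3=-R$ and $m^2\ne1$, each of $\bv_{rr}$, $\bv_r/r$, $R\bv/r^2$ lies in
$C(I;L^2_x)$. Hence $\bW\in C(I;X)$ and, by \eqref{sm},
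$\bv_t\in C(I;L^2_x)$. In particular $\bW$ is bounded and tends to zero as
$y\to\pm\infty$, which disposes of the boundary terms in
Section~\ref{sec:dyn}.

As $\bv_r\in C(I;L^1((0,1),dr))$, we can solve $\be_r=-(\bv_r\cdot\be)\bv$
starting from $\be=(1,0,0)$ at $r=0$. The solution is a unit tangent field,
continuous in $(t,r)$, and $q\in C(I;X)$. If $\bv$ is smooth in $t$,
differentiation gives
\[
  \be_t=-(\bv_t\cdot\be)\bv+SJ\be,\qquad S=\int_0^r\bv_r\cdot J\bv_t\,dr .
\]
This identity does not use \eqref{sm}, and the integral is bounded by
$\|\bv_r/r\|_2\|\bv_t\|_2$. It therefore extends to our $\bv$: mollify in $t$,
normalize, and pass to the limit. Rotating $\be$ by the angle
$-\int_0^tS(\tau,\infty)\,d\tau$ makes $S$ vanish at infinity.

Locally in $r\in(0,\infty)$ we now have $\bv,\be\in C_tH^1\cap C^1_tL^2$ and
$\bw\in C_tH^1\cap C^1_tH^{-1}$. In one dimension $H^1$ is an algebra and acts
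on $H^{-1}$, so the product rules of Section~\ref{sec:q} are valid, and
\eqref{q} holds in distributions. Every term of \eqref{q} other than $iq_t$
lies in $C(I;X^*)$, and $C_c^\infty(0,\infty)$ is dense in $X$. So
$q\in C^1(I;X^*)$.

\subsection{The two choices of initial parameters}\label{sec:param}

This subsection is not used in the proof. By \eqref{compare}, the bound
\eqref{main2} holds with $s_*(\bu_0),\alpha_*(\bu_0)$ if its right side is
replaced by $C\delta_1$. We show that this is sharp.

The function $-h_1''+m^2h_1=2m^2h_1^3$ is not a multiple of $r^2h_1$. So there
is a real $\phi\in C_c^\infty(0,\infty)$ with
\[
  \int(\phi'h_1'+m^2\phi h_1)\,dy=0,\qquad\int\phi h_1\,r\,dr=\|h_1\|_2^2 .
\]
Take $\bv_0=\cos(\e\phi)\,\bh+\sin(\e\phi)\,(0,1,0)$, for which
$\delta_1\lesssim\e$. By \eqref{hess} and the second condition,
$\mu(\bu_0)=i\e+O(\e^2)$. By the first condition, the function
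$\mu\mapsto\|\bu_0-\bH^\mu\|_{\dot H^1}^2$ has gradient $O(\e^2)$ at $0$. It is
uniformly convex near $0$, so $\alpha_*(\bu_0)=O(\e^2)$. Theorem~\ref{main} now
gives
\[
  \alpha_+-\alpha_*(\bu_0)=\e+O(\e^2).
\]
No other choice of $s(t),\alpha(t)$ avoids this. If two convergent paths
$\mu(t),\nu(t)$ both satisfy \eqref{main1} with $a<\infty$, then
$\|\nabla(\bH^{\mu(t)}-\bH^{\nu(t)})\|_{L^p}$ belongs to $L^a(0,\infty)$, and
so their limits agree.

\end{document}
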